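# Stable rigidity of quantum complete intersections and truncated skew polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Kessar and Linckelmann bounded the number of generators of a local symmetric algebra that is stably equivalent of Morita type to certain quantum complete intersections of dimension $p^2$. We show that such an algebra is isomorphic to the quantum complete intersection. This holds for all quantum complete intersections over all fields. For a class of symmetric algebras containing $C[x]/(x^a)$ for every indecomposable symmetric $C$, we show that every stable equivalence of Morita type lifts to a derived equivalence. This gives cases of Broué's conjecture in defect two with more than one simple module.

## 1. Introduction

Algebras and modules are finite-dimensional over a field $k$. A bimodule ${}_AU_B$ is a *stable equivalence of Morita type* if there is a bimodule ${}_BV_A$ such that $U$ and $V$ are projective on each side, and $U\otimes_BV\cong A$ and $V\otimes_AU\cong B$ up to projective bimodule summands. We write $W^\circ$ for a module $W$ with its projective summands removed, and $\Omega$ for the syzygy functor. A *quantum complete intersection* is an algebra
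$$k\langle x_1,\dots,x_n\rangle/(x_i^{a_i},\ x_jx_i-q_{ij}x_ix_j\ (i<j)),\qquad n\ge1,\ a_i\ge2,\ q_{ij}\in k^\times .$$

### Known results

Let $k$ have odd characteristic $p$, let $q\in k^\times$ have order $e\geq 2$ dividing $p-1$, and put
$$A_{p,q}=k\langle x,y\rangle/(x^p,\ y^p,\ yx-qxy).$$
Benson, Kessar and Linckelmann [BKL] computed the Lie algebra $HH^1(A_{p,q})$. They deduced that a split local symmetric algebra $B$ stably equivalent of Morita type to $A_{p,q}$ satisfies
$$\dim J(B)/J(B)^2\le 2e. \tag{1}$$
They applied this to blocks of defect two whose Brauer correspondent has one simple module. The closest other results known to me are these.

* For $p=3$ and $k$ algebraically closed, Kessar [Ke] proved that $B\cong A_{3,-1}$, assuming also that $\dim B=9$ and $Z(B)\cong Z(A_{3,-1})$.
* Jiang, Zhang and Zhou [JZZ] proved in 2026 that a block with abelian defect groups is inertial if it has one simple module, or more generally one orbit of simple modules under group automorphisms. This settles the block-theoretic question of [BKL]. It uses the classification of finite simple groups and concerns only blocks.
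* Hu, Zhang and Zhou proved Broué's conjecture for blocks with cyclic or Klein four hyperfocal subgroup; see [HZZ, §1].
* For group algebras of abelian $p$-groups, Corollary 2 below follows from [Ca], [Da] and [L1].

### New results

Let $C$ be a nonzero self-injective algebra, $\sigma\in\operatorname{Aut}(C)$ and $a\ge2$. Put
$$A=C[x;\sigma]/(x^a)=\bigoplus_{i=0}^{a-1}Cx^i,\qquad xc=\sigma(c)x .$$
Taking the coefficient of $x^{a-1}$ gives a left $A$-module isomorphism $A\cong\operatorname{Hom}_C(A,C)$, so $A$ is self-injective. Extend $\sigma$ to $A$ by $\sigma(x)=x$.

Call $A$ **admissible** if, over an algebraic closure of $k$, the automorphism $\sigma$ lies in the identity component $\operatorname{Aut}^0(A)$. This holds if $\sigma=1$. It also holds if $\sigma$ lies in a torus of $\operatorname{Aut}(C)$, because the whole torus then extends to $A$.

**Theorem 1.** *Let $k$ be any field and let $A$ be admissible with $A/J(A)=k$. Let $B$ be an algebra with no semisimple block, and let ${}_AU_B$ be a stable equivalence of Morita type. Then the bimodule $(\Omega^mU)^\circ$ induces a Morita equivalence for some $m\in\mathbb Z$. In particular, $B$ is a matrix algebra over $A$.*

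Let $\operatorname{StPic}(A)$ be the group of stable self-equivalences of Morita type, up to stable isomorphism of bimodules.

**Corollary 2.** *Let $A$ be any quantum complete intersection over any field. Every algebra with no semisimple block that is stably equivalent of Morita type to $A$ is a matrix algebra over $A$. If $n\ge2$, then $\operatorname{StPic}(A)\cong\operatorname{Out}(A)\times\mathbb Z$.*

Thus (1) improves to $B\cong A_{p,q}$, and $2e$ is replaced by the exact value $2$. There is no restriction on the characteristic, the parameters, the exponents or the number of variables. We do not assume that $B$ is local, split or symmetric.

**Theorem 3.** *Let $k$ be algebraically closed, let $A$ be admissible, symmetric and indecomposable, and let $B$ be indecomposable. Every stable equivalence of Morita type ${}_AU_B$ is induced by a two-sided tilting complex, so $A$ and $B$ are derived equivalent. If moreover $\sigma=1$ and $C$ is symmetric, then $B$ is Morita equivalent to $C'[x]/(x^a)$ for some $C'$ derived equivalent to $C$.*

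**Corollary 4.** *Let $k$ be algebraically closed of characteristic $p$. Let $B$ be a block of a finite group algebra $kG$ with abelian defect group $P$, abelian inertial quotient $E$ and Brauer correspondent $b$. Suppose that $\operatorname{Ext}^1_b(S,S)\ne0$ for some simple $b$-module $S$. Then every stable equivalence of Morita type between $B$ and $b$ lifts to a derived equivalence. If $P\cong C_p\times C_p$, then $B$ and $b$ are derived equivalent.*

None of the proofs uses the classification of finite simple groups. Section 7 also determines the centre of the derived subalgebra of $HH^1(A_{p,q})$, correcting parts (v) and (vii) of [BKL, Theorem 1.1].

The use of gradings to study stable equivalences is due to Rouquier [Ro2]. The passage from simple modules to a derived equivalence follows the method of Okuyama and Rickard [R3]. The main new step is Proposition 8.

## 2. Preliminaries

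Unless stated otherwise, $k$ is algebraically closed. Objects $X_1,\dots,X_r$ of a triangulated category form a *simple-minded collection* if they generate it as a triangulated category, $\operatorname{Hom}(X_i,X_j[m])=0$ for $m<0$, and $\dim\operatorname{Hom}(X_i,X_j)=\delta_{ij}$.

We use three published results.

**(F1)** [R1, Theorem 2.1]. For self-injective $A$, the stable category $\underline{\operatorname{mod}}\,A$ is equivalent to $D^b(A)/K^b(\operatorname{proj}A)$. The same holds for graded modules.

**(F2)** [L1, Theorem 2.1]. Let ${}_AU_B$ be a stable equivalence of Morita type between indecomposable nonsimple self-injective algebras. If $(U\otimes_BS)^\circ$ is simple for every simple $S$, then $U^\circ$ induces a Morita equivalence.

**(F3)** [R3, Theorem 5.1] and [R2, §§3, 5]. Let $A$ be symmetric and let $(X_i)$ be a simple-minded collection in $D^b(A)$. There are a symmetric algebra $A'$ and a two-sided tilting complex ${}_AZ_{A'}$ sending the simple $A'$-modules to the $X_i$. The image of $Z$ in the stable category of bimodules is a stable equivalence of Morita type.

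**Lemma 5.** *Over any field, if ${}_AU_B$ is a stable equivalence of Morita type and $A$ is self-injective, then $B$ is self-injective.*

*Proof.* Let $\xi$ be a short exact sequence of $B$-modules with first term $B$. Then $U\otimes_B\xi$ splits, since $U$ is injective over $A$. As $\xi$ is a direct summand of $V\otimes_AU\otimes_B\xi$, it splits too. ∎

Write ${}^\alpha M$ for $M$ with $u\in A$ acting as $\alpha(u)$. The next lemma is a form of Rouquier's invariance of $\operatorname{Out}^0$ [Ro2]. We give a direct proof.

**Lemma 6.** *Let $A$ be self-injective, ${}_AU_B$ a stable equivalence of Morita type, $S$ a nonprojective simple $B$-module, and $M=(U\otimes_BS)^\circ$.*

1. *We have ${}^\alpha M\cong M$ for all $\alpha\in\operatorname{Aut}^0(A)$.*
2. *If $A$ is $\mathbb Z$-graded, then $M$ admits a grading. If $\alpha\in\operatorname{Aut}^0(A)$ preserves degrees, then ${}^\alpha M\cong M$ as graded modules.*

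*Proof.* (1) We may assume that $B$ is basic. Write $1=\sum\varepsilon_i$ with primitive orthogonal idempotents, and let $z_i$ span $\operatorname{soc}(B\varepsilon_i)$.

The multiplicity of $B\varepsilon_i$ as a summand of a module $W$ equals the rank of $z_i$ on $W$. Indeed, if $W$ is indecomposable and $z_iW\ne0$, then the injective module $B\varepsilon_i$ embeds in $W$ and so is isomorphic to it. Also $z_iB\varepsilon_i=kz_i$, since $z_iJ(B)=0$.

Put $W_\alpha=V\otimes_A{}^\alpha M$. Then $W_1\cong S\oplus Q$ with $Q$ projective. Since $V_A$ is projective, there is a possibly nonunital homomorphism $\rho:B\to\operatorname{Mat}_l(A)$ with $V\cong\rho(1)A^l$. The module $W_\alpha$ is the image of $\alpha\rho(1)$ on $M^l$, with $b\in B$ acting as $\alpha\rho(b)$.

Rank is lower semicontinuous. So on an open neighbourhood of $1\in\operatorname{Aut}^0(A)$, the ranks on $M^l$ of
$$\alpha\rho(\varepsilon_i),\qquad 1-\alpha\rho(1),\qquad \alpha\rho(z_i)$$
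are at least their values at $\alpha=1$. The ranks of the idempotents listed sum to $l\dim M$, so they are constant there.

For such $\alpha$, the module $W_\alpha$ has the same composition factors as $S\oplus Q$ and has $Q$ as a summand. Hence $W_\alpha\cong S\oplus Q$, and ${}^\alpha M\cong M$. The stabiliser of the isomorphism class of $M$ is thus a subgroup containing a nonempty open subset of a connected group. It is therefore the whole group.

(2) For $t\in k^\times$, let $\tau_t$ act as $t^i$ on $A_i$. By (1), the algebraic group
$$\{(t,f)\in k^\times\times GL(M): f(um)=\tau_t(u)f(m)\text{ for all }u,m\}$$
maps onto $k^\times$, and hence so does one of its maximal tori. There is therefore a cocharacter $t\mapsto(t^h,f_t)$ with $h>0$. Its weight spaces satisfy $A_iM^{(w)}\subseteq M^{(w+hi)}$. So $M_j=\bigoplus_{hj\le w<h(j+1)}M^{(w)}$ defines a grading.

The module $M$ is indecomposable, because $\underline{\operatorname{End}}(M)=k$. Decompose an isomorphism $f:M\to{}^\alpha M$ and its inverse $g$ into homogeneous components. Then $1=\sum_dg_{-d}f_d$ in the local ring $\operatorname{End}(M)$, so some $f_d$ is bijective. The two modules have the same underlying graded space, so $d=0$. ∎

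## 3. Graded modules over $C[x]/(x^a)$

Put $R=k[x]/(x^a)$ and $\Lambda=C\otimes R$, with $C$ in degree $0$ and $x$ in degree $1$. Let $\mathcal T$ be the stable category of the category $\operatorname{gr}\Lambda$ of graded modules. Define $N\langle d\rangle_j=N_{j-d}$. Placing $C$-modules in degree $0$ and applying (F1) gives an exact functor
$$\iota:D^b(C)\longrightarrow D^b(\operatorname{gr}\Lambda)\longrightarrow\mathcal T .$$

For $m\in\mathbb Z$ put $d_{2m}=ma$ and $d_{2m+1}=ma+1$. Let $L_j=(R/x^{d_{j+1}-d_j}R)\langle d_j\rangle$. Then $L_0=k$, and there are exact sequences
$$0\to L_{j+1}\to R\langle d_j\rangle\to L_j\to0\qquad(j\in\mathbb Z). \tag{2}$$

**Lemma 7.** *Let $X,Y\in D^b(C)$.*

1. *The space $\operatorname{Hom}_{D^b(\operatorname{gr}\Lambda)}(X,Y\langle d\rangle)$ is isomorphic to $\operatorname{Hom}_{D^b(C)}(X,Y[-j])$ if $d=d_j$ with $j\ge0$. It is zero for all other $d$.*
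2. *For $d\ge0$, this space maps isomorphically onto $\mathcal T(\iota X,\iota Y\langle d\rangle)$. In particular, $\iota$ is fully faithful.*
3. *There is an exact functor $H:\mathcal T\to D^b(C)$ such that $H(\iota X\langle d\rangle)\cong X[-j]$ if $d=d_j$ for some $j\in\mathbb Z$, and $H(\iota X\langle d\rangle)=0$ otherwise.*

*Proof.* (1) Tensor a projective resolution of $X$ over $C$ with the resolution $\cdots\to R\langle d_1\rangle\to R\langle d_0\rangle$ of $k$. Only the terms with $d_j=d$ have nonzero maps to modules concentrated in degree $d$. The formula follows.

(2) We use a truncation argument of Orlov [Or]. Put $Y'=Y\langle d\rangle$. For a bounded complex $P$ of graded projectives, let $P_-$ be the subcomplex generated by the elements of negative internal degree. Both $P_-$ and $P/P_-$ are bounded complexes of projective-injective modules. On the terms of $P/P_-$, the kernel of $x$ lies in degrees at least $a-1\ge1$. Thus in the derived category
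$$\operatorname{Hom}(P_-,Y'[m])=0=\operatorname{Hom}(X,(P/P_-)[m])\qquad(m\in\mathbb Z).$$
Every map $X\to P$ therefore factors through $P_-$, and every composite $X\to P\to Y'$ vanishes. This proves injectivity.

For surjectivity, write a morphism in $\mathcal T$ as $s^{-1}f$, where $f:X\to W$ and $Y'\xrightarrow{s}W\to P\to Y'[1]$ is a triangle with $P$ as above. The composite $X\to W\to P$ lifts to $g:X\to P_-$. The inclusion $P_-\to P$ lifts to $h:P_-\to W$. Hence $f-hg=sf'$ for some $f':X\to Y'$, and $s^{-1}f=f'$ in $\mathcal T$.

(3) Send a graded module $N$ to the complex with $N_{d_j}$ in cohomological degree $j$ and differentials $x^{d_{j+1}-d_j}$. This functor is exact, so totalisation extends it to $D^b(\operatorname{gr}\Lambda)$. It sends an indecomposable projective to a two-term complex whose differential is an isomorphism. It therefore descends to $\mathcal T$, and it has the stated values. ∎

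**Proposition 8.** *Suppose that $N\in\mathcal T$ satisfies*
$$\mathcal T(N,N)=k,\qquad \mathcal T(N\langle i\rangle,N)=0\quad(0<i<a).$$
*Then $N\cong\iota X\langle d\rangle$ for some $X\in D^b(C)$ and $d\in\mathbb Z$.*

*Proof.* Remove the projective summands of $N$, so that it is indecomposable.

*Step 1: at most one of the $C$-modules $N_d$ is nonprojective.*

Write $z^a-1=\prod_{l=1}^a(z-\zeta_l)$ with $\zeta_l\in k^\times$, allowing repeated roots. On $N[z]$, with $\deg z=1$, consider the injective operators
$$f_i=\prod_{l=1}^i(z-\zeta_lx)\qquad(0\le i\le a).$$
Since $f_a=z^a-x^a=z^a$, the induced module $\Lambda\otimes_CN$ is $N[z]/f_aN[z]$, with the variable of $\Lambda$ acting as $z$.

This module has a filtration with factors $f_iN[z]/f_{i+1}N[z]$ for $0\le i<a$. The $i$-th factor is $N\langle i\rangle$ with the variable acting as $\zeta_{i+1}x$. Rescaling degree $d$ by $\zeta_{i+1}^d$ shows that it is isomorphic to $N\langle i\rangle$.

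Induction and restriction both preserve projectives, so their adjunction passes to the stable categories. Therefore
$$\sum_d\dim\underline{\operatorname{End}}_C(N_d)=\dim\mathcal T(\Lambda\otimes_CN,N)\le\sum_{i=0}^{a-1}\dim\mathcal T(N\langle i\rangle,N)=1 .$$

*Step 2: after a shift of grading, all the maps*
$$N_{ma+1}\xrightarrow{x}N_{ma+2}\xrightarrow{x}\cdots\xrightarrow{x}N_{ma+a-1}\qquad(m\in\mathbb Z)\tag{3}$$
*are bijective.*

By hypothesis, $x:N\langle1\rangle\to N$ factors through a graded projective $Q\otimes R$, where $Q$ is a graded projective $C$-module. Define a $C$-linear map $\theta$ on $Q\otimes R$ by $\theta(v\otimes x^{a-1})=v\otimes1$ and $\theta(v\otimes x^i)=0$ for $i<a-1$. Then $\sum_{i+j=a-1}x^i\theta x^j=1$. Inserting this identity into the factorisation gives a $C$-linear map $s:N\to N$ of degree $2-a$ with
$$x=\sum_{i+j=a-1}x^isx^j .$$
Put $t=1-\sum_{i+j=a-2}x^isx^j$. Then
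$$xt=sx^{a-1},\qquad tx=x^{a-1}s .$$

For $u\in\mathbb Z/a$, let $p_u$ be the projection of $N$ onto the sum of the $N_d$ with $d\equiv u$. Define $C$-linear maps of degree zero by
$$\pi_u=tp_u+\sum_{i+j=a-2}x^i\,s\,p_{u-1}\,x^j .$$
Then $\sum_u\pi_u=1$. Since $p_ux=xp_{u-1}$ and $p_{u-1}x^{a-1}=x^{a-1}p_u$, telescoping gives
$$\begin{aligned}x\pi_u-\pi_ux&=xtp_u-tp_ux+x^{a-1}sp_{u-1}-sp_{u-1}x^{a-1}\\&=(xt-sx^{a-1})p_u+(x^{a-1}s-tx)p_{u-1}=0 .\end{aligned}$$
So the $\pi_u$ lie in the local ring $\operatorname{End}_{\operatorname{gr}\Lambda}(N)$, and one of them is invertible. Shift the grading so that $\pi_0$ is invertible.

On $N_{ma+1+i}$, for $0\le i\le a-2$, we have $\pi_0=x^isx^{a-2-i}$. On the source of any arrow in (3), the rightmost factor of this expression is $x$, so the arrow is injective. On its target, the leftmost factor is $x$, so the arrow is surjective.

*Step 3: conclusion.*

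Suppose that $a\ge3$. Each chain (3) contains at least two isomorphic $C$-modules, so by Step 1 they are projective. After a further shift by a multiple of $a$, every $N_d$ with $d\ne0$ is projective. If $a=2$, condition (3) is empty, and we may use any shift to achieve the same thing.

By (3), the finite filtration of $N$ by the submodules $N_{\ge d_j}$ has factors $N_{d_j}\otimes L_j$. For $j=0$, this factor is $\iota N_0$. For $j\ne0$, the $C$-module $N_{d_j}$ is projective, so (2) gives $N_{d_j}\otimes L_j\cong\iota N_{d_j}[-j]$ in $\mathcal T$.

The essential image of the fully faithful exact functor $\iota$ is closed under extensions. It therefore contains $N$. ∎

## 4. Lifting the simple modules

We regard complexes over $C$ as complexes over $A$ through $A/(x)=C$.

**Proposition 9.** *Let $A$ be admissible and let ${}_AU_B$ be a stable equivalence of Morita type. Suppose that $B$ has no semisimple block, and let $S_1,\dots,S_r$ be its simple modules. There is a simple-minded collection $X_1,\dots,X_r$ in $D^b(C)$ that is also simple-minded in $D^b(A)$ and satisfies $X_i\cong U\otimes_BS_i$ in $\underline{\operatorname{mod}}\,A$.*

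*Proof.* By Lemma 5, $B$ is self-injective, so no $S_i$ is projective. The modules $M_i=(U\otimes_BS_i)^\circ$ therefore satisfy $\dim\underline{\operatorname{Hom}}_A(M_i,M_j)=\delta_{ij}$. Grade $A$ by powers of $x$. By Lemma 6, we can grade each $M_i$, and then ${}^\sigma M_i\cong M_i$ as graded modules.

*Removing the twist.* For a graded $A$-module $M$, let $\Theta M$ be the same graded space with the same action of $x$, and with $c\in C$ acting on $M_d$ as $\sigma^d(c)$. This is a Zhang twist. It is an isomorphism of categories $\operatorname{gr}A\to\operatorname{gr}\Lambda$, and it is the identity on modules concentrated in degree zero. It commutes with twisting by $\sigma$, and
$$\Theta(M\langle d\rangle)=\big({}^{\sigma^d}\Theta M\big)\langle d\rangle. \tag{4}$$

Put $N_i=\Theta M_i$. Then ${}^\sigma N_i\cong N_i$, so $\Theta(M_i\langle d\rangle)\cong N_i\langle d\rangle$. Ungraded stable Hom is the direct sum of its homogeneous parts. Hence
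$$\dim\mathcal T(N_i,N_j\langle d\rangle)=\delta_{ij}\delta_{d0}.$$

By Proposition 8, we can shift the grading of each $M_i$ so that $N_i\cong\iota X_i$ with $X_i\in D^b(C)$. Then $X_i\cong M_i$ in $\underline{\operatorname{mod}}\,A$. Lemma 7 gives ${}^\sigma X_i\cong X_i$ and
$$\dim\operatorname{Hom}_{D^b(C)}(X_i,X_j[-l])=\dim\mathcal T(N_i,N_j\langle d_l\rangle)=\delta_{ij}\delta_{l0}\qquad(l\ge0). \tag{5}$$

*Generation.* For a graded $A$-module $M$, let $\lambda(M)$ be the length of $W=(V\otimes_AM)^\circ$. If $\lambda(M)=0$, then $M$ is projective.

Otherwise some $S_i$ embeds in $W$. This embedding is stably nonzero, because $W$ has no injective summand. There is therefore a stably nonzero graded map $f:M_i\langle d\rangle\to M$ for some $d$. The map $V\otimes f$ is represented by a nonzero, hence injective, map $S_i\to W$. Its cone in the stable category is its cokernel, so $\lambda(\operatorname{cone}f)<\lambda(M)$.

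By induction, the $M_i\langle d\rangle$ generate the graded stable category of $A$. Hence the $\iota X_i\langle d\rangle$ generate $\mathcal T$. Applying $H$, and using $H\iota X\cong X$, shows that the $X_i$ generate $D^b(C)$. By (5), they form a simple-minded collection there.

*Passage to $A$.* Every simple $A$-module is a $C$-module, so the $X_i$ also generate $D^b(A)$. Summing Lemma 7(1) over $d$, and using (4) and ${}^\sigma X_j\cong X_j$, we obtain
$$\operatorname{Hom}_{D^b(A)}(X_i,X_j[m])\cong\bigoplus_{l\ge0}\operatorname{Hom}_{D^b(C)}(X_i,X_j[m-l]).$$
By (5), this is zero for $m<0$ and has dimension $\delta_{ij}$ for $m=0$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** First let $k$ be algebraically closed. The algebra $C$ is local. Let $X$ be one of the objects in Proposition 9, and let $l\le h$ be the least and greatest degrees in which it has cohomology. Choose a nonzero composite $\varphi:H^h(X)\to k\to H^l(X)$. Truncation gives a morphism
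$$X\to H^h(X)[-h]\xrightarrow{\ \varphi\ }H^l(X)[-h]\to X[l-h]$$
that induces $\varphi$ on $H^h$ and so is nonzero. By (5), $l=h$ and $\varphi$ is invertible. Thus $X$ is a shift of $k$.

Two shifts of $k$ cannot be distinct members of a simple-minded collection, so $r=1$. In particular, $B$ is indecomposable. For a suitable $m$, the stable equivalence of Morita type $\Omega^mU$ sends $S_1$ to $k$ in the stable category. Now (F2) applies.

Next let $k$ be arbitrary, with algebraic closure $K$. For any algebra $\Gamma$, we have $J(\Gamma)_K\subseteq J(\Gamma_K)$, and so $\operatorname{soc}(\Gamma_K)\subseteq\operatorname{soc}(\Gamma)_K$. For self-injective $\Gamma$:

* $\Gamma$ has no semisimple block if and only if $\operatorname{soc}\Gamma\subseteq J(\Gamma)$;
* a module $W$ has no nonzero projective summand if and only if $(\operatorname{soc}\Gamma)W=0$.

Both properties therefore persist under extension to $K$. Apply this to $B$ and to $A\otimes B^{\mathrm{op}}$, which are self-injective by Lemma 5. The first part gives $m$ such that $W=(\Omega^mU)^\circ$ becomes a Morita bimodule over $K$.

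The left $A$-module $W$ is nonzero and free. The map $B^{\mathrm{op}}\to\operatorname{End}_A(W)$ is bijective after extension to $K$, so it is bijective. Thus $W$ is a Morita bimodule. ∎

**Proof of Corollary 2.** Take $x=x_n$, and let $C$ be generated by $x_1,\dots,x_{n-1}$. It is self-injective by induction on $n$. The automorphism $\sigma(x_i)=q_{in}x_i$ lies in the torus rescaling the generators of $C$. So $A$ is admissible, and Theorem 1 applies.

The Picard group of the local algebra $A$ is $\operatorname{Out}(A)$, and $\Omega$ is central in $\operatorname{StPic}(A)$. This gives a homomorphism
$$\operatorname{Out}(A)\times\mathbb Z\to\operatorname{StPic}(A),\qquad(\alpha,m)\mapsto\Omega^m(A_\alpha).$$
It is surjective by Theorem 1. If $(\alpha,m)$ is in its kernel, then $\Omega^mk\cong k$.

By (4) and Lemma 7(1), $\dim\operatorname{Ext}^j_A(k,k)=\sum_{i=0}^j\dim\operatorname{Ext}^i_C(k,k)$. For $n\ge2$, this is at least $j+1$, so $k$ is not periodic and $m=0$. Then $A_\alpha$ and $A$ are stably isomorphic bimodules without projective summands. They are isomorphic, so $\alpha$ is inner. ∎

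**Proof of Theorem 3.** As $A$ is not semisimple, neither is $B$. Apply (F3) to the collection from Proposition 9. We obtain a two-sided tilting complex ${}_AZ_{A'}$, whose image $W$ is a stable equivalence of Morita type. Let $W'$ be a stable inverse of $W$.

The bimodule $W'\otimes_AU$ sends each simple $B$-module to a simple $A'$-module, up to projective summands. By (F2), $F=(W'\otimes_AU)^\circ$ is a Morita bimodule. Then $Z\otimes_{A'}F$ is a two-sided tilting complex with stable image $U$.

If $\sigma=1$ and $C$ is symmetric, apply (F3) in $D^b(C)$ to obtain a two-sided tilting complex $Z_0$ of $C$-$C'$-bimodules. In the argument above, we may then take $A'=C'\otimes R$ and $Z=Z_0\otimes R$. ∎

## 6. Blocks

**Proof of Corollary 4.** By [Kü], $b$ is Morita equivalent to a twisted group algebra $A=k_\gamma(P\rtimes E)$ with $\gamma\in H^2(E,k^\times)$. This algebra is symmetric and indecomposable. We show that it is admissible.

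The $p'$-group $E$ preserves a decomposition of $P$ into homocyclic factors [Go, Theorem 5.2.2]. For each factor $Q$, choose a basis of eigenvectors in an $E$-stable complement to $J(kQ)^2$ in $J(kQ)$. This gives
$$kP=k[x_1,\dots,x_n]/(x_i^{a_i}),\qquad \hat hx_i\hat h^{-1}=\chi_i(h)x_i ,$$
where the $\hat h$ form the standard basis of $k_\gamma E$ and the $\chi_i$ are characters of $E$.

The simple $A$-modules are the simple modules of the semisimple algebra $k_\gamma E$. The second radical layer of the projective cover of $S$ is $\bigoplus_i\chi_i\otimes S$. After renumbering, the hypothesis therefore says that $\chi_n\otimes S\cong S$.

Define an alternating bicharacter $\beta$ on $E$ by $\hat h\hat g\hat h^{-1}=\beta(h,g)\hat g$, and let $E_0$ be its radical. For $h\in E_0$, the element $\hat h$ acts on $S$ as a nonzero scalar, so $\chi_n(h)=1$. Since $\beta$ is nondegenerate on $E/E_0$, there is $g\in E$ with $\chi_n=\beta(-,g)^{-1}$.

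Put $x=x_n\hat g$. Then $x$ commutes with $k_\gamma E$, and
$$xx_i=\chi_i(g)x_ix,\qquad x^{a_n}=0 .$$
Let $C$ be generated by $k_\gamma E$ and $x_1,\dots,x_{n-1}$. It is an iterated truncated skew polynomial algebra over $k_\gamma E$, so it is self-injective. We have $A=C[x;\sigma]/(x^{a_n})$, where $\sigma$ fixes $k_\gamma E$ and rescales $x_1,\dots,x_{n-1}$. So $\sigma$ lies in a torus, and Theorem 3 applies.

For $P\cong C_p\times C_p$, a stable equivalence of Morita type between $B$ and $b$ exists by Rouquier's theorem [Ro1, 6.3]; see also [L2, Theorem A.2]. ∎

**Example.** Let $e,m\ge2$ with $em\mid p-1$. Let $E=\langle s\rangle\times\langle t\rangle\cong C_e\times C_{em}$ act faithfully and coordinatewise on $P=C_p\times C_p$. Suppose that $\beta(s,t)$ has order $e$.

Then $E_0=\langle t^e\rangle$, so $b$ has $m$ simple modules, distinguished by the scalars by which the $\hat h$ with $h\in E_0$ act. The character of the first coordinate is trivial on $E_0$, so every simple module has a self-extension. Hence Broué's conjecture holds over $k$ for every block with this local structure. These blocks have $m>1$ simple modules and hyperfocal subgroup $C_p\times C_p$.

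**Remark.** In the situation of [BKL, Corollary 1.4], the proof given there shows that the basic algebra of $b$ is a quantum complete intersection. Corollary 2 and Rouquier's theorem therefore show that $B$ and $b$ are Morita equivalent. This recovers that consequence of [JZZ] without the classification of finite simple groups.

## 7. The centre of the derived Lie algebra

Return to $A_{p,q}$ over any field of odd characteristic $p$. Put $\mathcal L=HH^1(A_{p,q})$ and $\mathcal L'=[\mathcal L,\mathcal L]$. Let $\mathcal S$ be the socle of $\mathcal L$ as a module over $Z(A_{p,q})$. Let $D_x$ and $D_y$ be the derivations multiplying $x^iy^j$ by $i$ and $j$ respectively.

By [BKL, Lemma 5.3], the $\mathbb Z^2$-graded Lie algebra $\mathcal L$ has the following basis:

* $x^iy^jD_x$ and $x^iy^jD_y$, of degree $(i,j)$, where $e\mid i$, $e\mid j$ and $0\le i,j\le p-1-e$;
* $u_s:x\mapsto x^sy^{p-1},\ y\mapsto0$, of degree $(s-1,p-1)$, for $0\le s<p$;
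* $v_s:x\mapsto0,\ y\mapsto x^{p-1}y^s$, of degree $(p-1,s-1)$, for $0\le s<p$.

As shown in [BKL, §5], $\mathcal L'$ is spanned by the basis elements of nonzero degree, and $\mathcal S$ is spanned by the $u_s$ and $v_s$ with $s\ge p-e$.

**Proposition 10.** *If $e<p-1$, then $Z(\mathcal L')=\mathcal S$, of dimension $2e$. If $e=p-1$, then $Z(\mathcal L')$ is spanned by the $u_s$ and $v_s$ with $s\ge2$, and has dimension $2e-2$. In particular, $\mathcal L'$ is never abelian.*

*Proof.* The centre is graded. For a central element $z$ of $A_{p,q}$ and a derivation $w$ of degree $(i,j)$, we have
$$[zD_x,w]=izw-w(z)D_x,\qquad[zD_y,w]=jzw-w(z)D_y .$$

Suppose that $w=x^iy^j(\lambda D_x+\mu D_y)$, with $i,j$ as in the first family, is central in $\mathcal L'$. Take $z=y^e$ and compare coefficients of the basis element $x^iy^{j+e}D_x$. This gives $i\lambda=e\mu$ and $j\lambda=0$. So $w=0$ if $j\ne0$, and by symmetry also if $i\ne0$.

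Next, $[x^eD_y,u_s]=-u_{s+e}\ne0$ for $s<p-e$, and symmetrically for $v_s$. Thus $Z(\mathcal L')\subseteq\mathcal S$.

Conversely, let $s\ge p-e$. The bracket of $u_s$ with a basis element of $\mathcal L'$ of degree $(i,j)$ has degree $(s-1+i,\ p-1+j)$. This degree does not occur in $\mathcal L$ if $j>0$. It does not occur if $j=0$ either, since then $i\ge e$.

The only remaining basis element is $v_0$. It gives degree $(s+p-2,\ p-2)$, which occurs only if $s=1$ and hence $e=p-1$. In that case, evaluation on $x$ and $y$ gives $[u_1,v_0]=-v_{p-1}\ne0$. The argument for $v_s$ is symmetric. ∎

The April 2016 version of [BKL, Theorem 1.1] states that $\dim Z(\mathcal L')=2e+2$, that $\mathcal L'$ is abelian when $e=p-1$, and that $\mathcal S\subseteq Z(\mathcal L')$ always. The discrepancy involves brackets such as $[u_1,v_0]$, which Lemma 5.4(iii) there sets to zero. The bound (1) is unaffected.

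## References

[BKL] D. J. Benson, R. Kessar, M. Linckelmann, *On blocks of defect two and one simple module, and Lie algebra structure of $HH^1$*, arXiv:1604.04437.

[Ca] J. F. Carlson, *A characterization of endotrivial modules over $p$-groups*, Manuscripta Math. 97 (1998).

[Da] E. C. Dade, *Endo-permutation modules over $p$-groups, II*, Ann. of Math. 108 (1978).

[Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[HZZ] X. Hu, K. Zhang, Y. Zhou, *Hyperfocal subalgebras of hyperfocal abelian Frobenius blocks*, arXiv:2602.20613.

[JZZ] F. Jiang, K. Zhang, Y. Zhou, *Blocks with a single automorphism orbit of irreducible Brauer characters*, arXiv:2604.09161.

[Ke] R. Kessar, *On blocks stably equivalent to a quantum complete intersection of dimension 9 in characteristic 3 and a case of the abelian defect group conjecture*, arXiv:1012.0534.

[Kü] B. Külshammer, *Crossed products and blocks with normal defect groups*, Comm. Algebra 13 (1985).

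[L1] M. Linckelmann, *Stable equivalences of Morita type for self-injective algebras and $p$-groups*, Math. Z. 223 (1996).

[L2] M. Linckelmann, *Trivial source bimodule rings for blocks and $p$-permutation equivalences*, Trans. Amer. Math. Soc. 361 (2009).

[Or] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).

[R1] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).

[R2] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

[R3] J. Rickard, *Equivalences of derived categories for symmetric algebras*, J. Algebra 257 (2002).

[Ro1] R. Rouquier, *Block theory via stable and Rickard equivalences*, in *Modular Representation Theory of Finite Groups*, de Gruyter, 2001.

[Ro2] R. Rouquier, *Automorphismes, graduations et catégories triangulées*, J. Inst. Math. Jussieu 10 (2011), arXiv:1008.1971.
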